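\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The possible images of the 2-Selmer signature map]{The possible images of the $2$-Selmer signature map, with applications to narrow class groups and signature ranks of units}
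\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dummit and Voight proved that the $2$-Selmer signature map of a number field has maximal totally isotropic image. We prove the converse: in every signature with a real place, every maximal totally isotropic subspace occurs, up to equivalence, for infinitely many $S_n$-fields. In particular every value allowed by the Armitage--Fr\"ohlich inequality is attained. In odd degree $n\ge 4r_1-3$, for fields in which $2$ splits completely, we realize every individual subspace. For $n\ge 32r_1^2$ we also determine which unit signature ranks can accompany each difference of class group $2$-ranks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(r_1,r_2)$ is a signature with $r_1>0$ and $n=r_1+2r_2\ge2$. A nonzero element of a number field $K$ of this signature is \emph{singular} if it generates the square of a fractional ideal. The singular elements modulo squares form the $2$-Selmer group $\Sel_2(K)$. Recording their real signs and their square classes modulo $4$ defines the $2$-Selmer signature map
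\[
\phi:\Sel_2(K)\to V_\infty(K)\perp V_2(K).
\]
The two summands are nondegenerate symmetric spaces over $\F_2$, of dimensions $r_1$ and $n$.

The main theorem of Dummit and Voight \cite[Theorem 6.1]{DV} says that $\im\phi$ is a maximal totally isotropic subspace which meets $V_\infty(K)$ in dimension $\rho^+-\rho$. Here $\rho^+$ and $\rho$ are the $2$-ranks of the narrow and the ordinary class group. Their heuristics assume that nothing else constrains $\im\phi$ when $K$ is an $S_n$-field (one whose Galois closure has group $S_n$) of odd degree. We turn their necessary condition into a characterization, valid in all degrees.

Let $V_\infty$ be $\F_2^{r_1}$ with the dot product, and let $V_2$ be any nondegenerate symmetric space of dimension $n$ over $\F_2$. Say that $K$ \emph{realizes} a subspace $S\subseteq V_\infty\perp V_2$ if some isometries $V_\infty(K)\simeq V_\infty$ and $V_2(K)\simeq V_2$ carry $\im\phi$ onto $S$. The principal result is Theorem \ref{thm:main}.

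\begin{nonumtheorem}
A subspace $S\subseteq V_\infty\perp V_2$ is realized by a field of signature $(r_1,r_2)$ if and only if it is maximal totally isotropic. It is then realized by infinitely many $S_n$-fields, of which $\gg X^{(2n-r_1-2)/(4n-4)}$ have $|\disc K|\le X$.
\end{nonumtheorem}

Thus the bound $\rho^+-\rho\le\lfloor r_1/2\rfloor$ of Armitage and Fr\"ohlich \cite{AF} is sharp in every signature, and every smaller nonnegative value is also taken infinitely often.

For $n=2$ the existence statement follows from genus theory. For totally real cubic fields, Bhargava and Varma \cite{BV} showed that each of the two values of $\rho^+-\rho$ occurs for a positive proportion of fields. In general degree, the results known to us concern the value $0$. Ho, Shankar and Varma \cite{HSV} obtained odd narrow class number for odd $n$ and $r_2\ge1$, and Siad \cite{Siad} obtained fields of even degree with units of every signature. The model of \cite{DV} was extended to even degree by Breen \cite{Breen}.

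One can ask for the subspace itself rather than its equivalence class. If $2$ splits completely in $K$, the real and the dyadic places give an orthonormal basis of the target of $\phi$, so $\im\phi$ is a binary self-dual code of length $r_1+n$. Theorem \ref{thm:codes} shows that the code is arbitrary.

\begin{nonumtheorem}
Let $n\ge 4r_1-3$ be odd, and let $S\subseteq\F_2^{r_1}\perp\F_2^n$ be maximal totally isotropic. There are infinitely many $S_n$-fields of signature $(r_1,r_2)$ in which $2$ splits completely and $\im\phi=S$, for a suitable numbering of the real and of the dyadic places.
\end{nonumtheorem}

Taking $r_1=1$, every binary self-dual code of length at least $4$ is the image of a $2$-Selmer signature map. The closest earlier statement is due to Chinburg and Zhang \cite{CZ}. They obtain all such codes from Hilbert symbols over the fixed field $\Q$ by varying the set of places. Here the places are those above $2$ and $\infty$, and the field varies.

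Our last result (Theorem \ref{thm:units}) brings in the signature rank of the units.

\begin{nonumtheorem}
Let $n\ge 32r_1^2$. There is a field of signature $(r_1,r_2)$ with $\rho^+-\rho=k$ and unit signature rank $s$ if and only if $0\le k\le r_1/2$ and $1\le s\le r_1-k$. In that case there are infinitely many such $S_n$-fields.
\end{nonumtheorem}

For odd $n$ these are exactly the pairs having positive probability in the model of \cite[\S7]{DV}. For unit signatures of abelian fields, see \cite{BVV,DK}.

These results fall short of the densities conjectured in \cite{DV}. Our constructions give neither a positive proportion of fields nor an upper bound for $\rho$. The lower bounds on $n$ in the last two theorems are needed for our proofs, and we do not claim that they are necessary.

\subsection*{Organization}
Section \ref{sec:prelim} explains how finitely many explicit elements determine the class of $\im\phi$ and the unit signatures. Section \ref{sec:lg} proves a local-global principle for fields $\Q(\theta)$ with many elements $a-\theta$ of prescribed local behavior. The three theorems are deduced from it in Sections \ref{sec:image}, \ref{sec:codes} and \ref{sec:units}. Appendix \ref{app} contains a standard application of the circle method, needed only for the second theorem.

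\section{Signatures of singular elements and of units}\label{sec:prelim}

We write signature spaces additively. Recall that $V_\infty(K)=(K\otimes\R)^*/(K\otimes\R)^{*2}$, and that $V_2(K)$ is the group of units of $\mathcal O_K/4\mathcal O_K$ modulo squares. Both carry the product of the Hilbert symbols. The space $V_2(K)$ is alternating exactly when $K(\sqrt{-1})/K$ is unramified above $2$ \cite[Proposition 5.2]{DV}. Let $\one$ be the all-ones vector and $E_K$ the unit group, and put
\[
U(K)=\im\phi\cap V_\infty(K),\qquad W(K)=\sgn_\infty(E_K).
\]
These spaces have dimensions $k=\rho^+-\rho$ and $s$, the unit signature rank. All definitions in this section extend componentwise to products of number fields.

Since $\im\phi$ is its own orthogonal complement, $\sgn_\infty(\Sel_2(K))=U(K)^\perp$ in $V_\infty(K)$. This space contains $U(K)$ and $W(K)$, so
\begin{equation}\label{eq:range}
0\le k\le r_1/2,\qquad 1\le s\le r_1-k.
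\end{equation}
The same identity gives the following criterion.

\begin{lemma}\label{lem:U}
If $U_0\subseteq U(K)$ and $U_0^\perp\subseteq\sgn_\infty(\Sel_2(K))$, then $U(K)=U_0$.
\end{lemma}

By \cite[Theorem 6.6 and Appendix A]{DV}, a triple $(V_\infty,V_2,S)$ with $S$ maximal totally isotropic is determined, up to isometries of the two summands, by the dimension $k$ of $U=S\cap V_\infty$ and by its type in the following list.
\begin{enumerate}
\item[(I)] $\one\notin U$, $V_2$ is nonalternating, and $0\le k<r_1/2$.
\item[(II)] $n$ is even, $\one\in U$, $V_2$ is nonalternating, and $1\le k\le r_1/2$.
\item[(III)] $n$ is even, $\one\in U$, $V_2$ is alternating, and $1\le k\le r_1/2$.
\end{enumerate}

\subsection*{Characters of order four}
Let $\iota=\sqrt{-1}$. For a ring $A$ put $A[\iota]=A\otimes\Z[\iota]$, with conjugation denoted by a bar.

\begin{definition}\label{def:test}
A pair $(\alpha,\gamma)\in K^*\times K[\iota]^*$ is a \emph{test pair} if at each finite place $v$ of $K$ one of the following holds:
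\begin{enumerate}
\item[(i)] $K_v(\sqrt\alpha)/K_v$ is unramified and $\gamma$ is a fourth power in $K_v[\iota]$;
\item[(ii)] $v$ is odd and $\alpha^2\gamma/\bar\gamma$ has valuation divisible by $4$ at the places of $K[\iota]$ above $v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
If $(\alpha,\gamma)$ is a test pair, then $\sgn_\infty(\alpha)\in W(K)^\perp$.
\end{lemma}

\begin{proof}
Let $\TT$ be the circle group $x^2+y^2=1$, so that $\gamma/\bar\gamma\in\TT(K)$. The group $\TT[4]$ is cyclic of order $4$ and all its points are rational. Choose $\eta\in\TT(\overline K)$ with $\eta^4=\gamma/\bar\gamma$. Then
\[
\psi(g)=\frac{g(\eta)}{\eta}\cdot\frac{g(\sqrt\alpha)}{\sqrt\alpha}
\]
is a character of $\operatorname{Gal}(\overline K/K)$ with values in $\TT[4]$.

At a real place, or at a place satisfying (i), $\gamma/\bar\gamma$ is a fourth power in $\TT(K_v)$. There $\psi$ restricts to the quadratic character of $\alpha$. At a place satisfying (ii), its restriction to the unramified extension $K_v(\iota)$ is the quartic Kummer character of $\alpha^2\gamma/\bar\gamma$, which is unramified. So $\psi$ is unramified at all finite places. Artin reciprocity, applied to a unit $\varepsilon$, now says that $\alpha$ and $\varepsilon$ are both negative at an even number of real places.
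\end{proof}

\section{A local-global principle for singular elements}\label{sec:lg}

Fix integers $m,t\ge0$ and $d_1,\dots,d_m\in\Q^*$. If $t>0$, we assume that every $d_i$ is $\pm1$. Only Section \ref{sec:units} uses $t>0$.

\begin{definition}
A \emph{configuration} at a place $v$ of $\Q$ consists of a monic separable $f\in\Q_v[x]$ of degree $n$, distinct points $a_1,\dots,a_m\in\Q_v$, and points $z_1,\dots,z_t\in\Q_v[\iota]$, such that
\[
f(a_i)\in d_i\Q_v^{*2},\qquad f(z_j)\in\Q_v[\iota]^{*4}.
\]
We write $\theta$ for the class of $x$ in the algebra $\Q_v[x]/(f)$. For $i\ne j$, define the \emph{symbol} $\omega_v(i,j)\in\F_2$ by $(-1)^{\omega_v(i,j)}=(d_id_j,a_i-a_j)_v$.
\end{definition}

These conditions are open. When points are specified below only approximately, they are understood to be chosen distinct.

Let $p$ be an odd prime at which all $d_i$ are units. A configuration at $p$ is \emph{neutral} if $f$ and the points are integral and all $f(a_i)$, $f(z_j)$ are units. In that case all $a_i-\theta$ and $z_j-\theta$ are units. All symbols vanish as well, since $a_i\equiv a_j\pmod p$ forces $d_id_j$ to be a square.

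\begin{lemma}\label{lem:neutral}
For such a prime $p$, let distinct $a_i\in\Z_p$ and arbitrary $z_j\in\Z_p[\iota]$ be given. Suppose that $d_id_j$ is a square modulo $p$ whenever $a_i\equiv a_j\pmod p$. Let $\Omega\subset\overline\F_p$ be the set of reductions of all $a_i,z_j,\bar z_j$. The points belong to a neutral configuration if $\#\Omega\le n$, and also if $t=0$ and $p$ exceeds a bound $p_0(m)$.
\end{lemma}

\begin{proof}
Suppose $\#\Omega\le n$. Assign a fixed nonsquare of $\F_p$ to the reduction of each $a_i$ with $d_i$ a nonsquare, and assign $1$ to the rest of $\Omega$. Interpolate these values by a monic polynomial of degree $n$ over $\F_p$, and take a separable lift. If $t>0$, a nonsquare value occurs only when $p\equiv3\pmod4$, and then it is a fourth power in $\F_{p^2}$.

In the second case, Weil's bound for character sums provides $u,u'\in\F_p$ such that all $d_i(a_i-u)$ and $a_i-u'$ are nonzero squares. Take a separable lift of $(x-u)(x-u')^{n-1}$.
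\end{proof}

\begin{theorem}\label{thm:lg}
Assume one of the following:
\[
\textup{(A)}\ \ m+2t\le n-1;\qquad\qquad \textup{(B)}\ \ t=0\text{ and }n\le m\le \tfrac54(n-1).
\]
Let $\Sigma$ be a finite set of places containing $2$ and $\infty$, outside which the $d_i$ are units. Suppose a configuration is given at each $v\in\Sigma$, and that
\begin{equation}\label{eq:rec}
\sum_{v\in\Sigma}\omega_v(i,j)=0\qquad(i\ne j).
\end{equation}
Then there are infinitely many $S_n$-fields $K=\Q(\theta)$, each with points $a_i\in\Q$ and $z_j\in\Q[\iota]$, such that:
\begin{enumerate}
\item[(a)] for $v\in\Sigma$, there is an isomorphism from $K\otimes\Q_v$ to the algebra of the given configuration which preserves the classes of the $a_i-\theta$ modulo squares and of the $z_j-\theta$ modulo fourth powers;
\item[(b)] at all primes not above $\Sigma$, the $a_i-\theta$ have even valuation in $K$, and the quotients $(z_j-\theta)/(\bar z_j-\theta)$ have valuation divisible by $4$ in $K[\iota]$.
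\end{enumerate}
In case \textup{(A)} with $t=0$, there are $\gg X^{(2n-m-3)/(4n-4)}$ such fields with $|\disc K|\le X$.
\end{theorem}

The sum in \eqref{eq:rec} is symmetric in $i,j$, by the product formula for $(d_id_j,-1)$.

The proof uses the following theorem of Green, Tao and Ziegler (\cite[Corollary 1.9]{GT}, completed by \cite{GT2,GTZ}). Consider finitely many affine-linear forms with integer coefficients. Suppose their linear parts are pairwise nonproportional and are all positive at some real point, and that their product has no fixed prime divisor. Then at some integer point all of them take positive prime values.

\begin{proof}
\emph{Step 1: enlarging $\Sigma$.} We may add primes with neutral configurations to $\Sigma$. This preserves \eqref{eq:rec}, and at such a prime (a) implies (b).

Suppose all $d_i$ are squares modulo $p\notin\Sigma$. Any \'etale $\Q_p$-algebra of degree $n$ has a generator $\theta\equiv-1\pmod p$, and points $a_i\equiv z_j\equiv0$ complete it to a neutral configuration. Add three such primes with unramified algebras whose Frobenius elements are an $n$-cycle, an $(n-1)$-cycle and a transposition. Then (a) forces $K$ to be an $S_n$-field. A fourth, arbitrarily large, prime can be made to ramify, so it suffices to construct one field.

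Finally add all remaining primes up to $\max(4n,p_0(m))$. At these, apply Lemma \ref{lem:neutral} with $z_j=0$, and with $a_i\equiv0$ or $1$ according as $d_i$ is a square or not.

\smallskip
\emph{Step 2: choosing the points.} Let $\Z_\Sigma$ be the ring of $\Sigma$-integers. Choose a positive $\Sigma$-unit $D$ and integers $b_i$ such that $b_i/D$ is close to the given point $a_{i,p}$ for each prime $p\in\Sigma$. Let $M$ be a high power of the product of these primes, and put $a_i=(b_i+Mu_i)/D$ with $u\in\Z^m$. For the pairs with $a_{i,\infty}>a_{j,\infty}$, consider the forms
\[
\frac{b_i-b_j+M(u_i-u_j)}{\gcd(b_i-b_j,M)}.
\]
Their values are prime to $M$. Any prime $p\nmid M$ exceeds $m$, so the $b_i+Mu_i$ can be made distinct modulo $p$. Hence for some $u$ all the forms take prime values $p_{ij}\notin\Sigma$.

The resulting $a_i$ are ordered like the $a_{i,\infty}$ and are close to the $a_{i,p}$. So they have the given symbols at all places of $\Sigma$. By \eqref{eq:rec} and the product formula for $(d_id_j,a_i-a_j)$, the number $d_id_j$ is a square modulo $p_{ij}$.

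Choose $z_j\in\Z_\Sigma[\iota]$ close to the given points at the primes of $\Sigma$, so that
\[
\Pi(x)=\prod_i(x-a_i)\prod_j(x-z_j)(x-\bar z_j)
\]
is separable. Replace the polynomial at $\infty$ by one whose real roots interlace with the new $a_i$ in the given way and which is nonzero at the $z_j$. Add to $\Sigma$ the remaining primes dividing $\disc\Pi$, using Lemma \ref{lem:neutral} with these global points. Now $\disc\Pi\in\Z_\Sigma^*$, and every $v\in\Sigma$ has a configuration consisting of the global points and a polynomial $f_v$.

\smallskip
\emph{Step 3: a sufficient condition.} We look for $F\in\Z_\Sigma[x]$ of degree $n$ satisfying
\begin{equation}\label{eq:F}
F=y_0^2x^n+\cdots,\qquad F(a_i)=d_iy_i^2,\qquad F(z_j)=w_j^4,
\end{equation}
with nonzero $y_i\in\Z$ and $w_j\in\Z[\iota]$. Call $F$ \emph{regular} at $p\notin\Sigma$ if none of $\infty,a_i,z_j,\bar z_j$ reduces to a multiple root of $F$ modulo $p$. For $\infty$ this means that the top two coefficients of $F$ are not both divisible by $p$.

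Let $\theta$ be a root of $F$. If $F/y_0^2$ is close enough to each $f_v$, then (a) holds by Krasner's lemma. We claim that regularity at all $p\notin\Sigma$ gives (b).

Let $\pp$ be a prime of $K$ or $K[\iota]$ above $p$, and let $b$ be a root of $\Pi$ in that field. If $\theta$ is $\pp$-integral, write $F=(x-\theta)G$ with $G$ integral at $\pp$. Either $b-\theta$ is a unit, or $G(b)\equiv F'(b)$ is a unit and $\ord_\pp(b-\theta)=\ord_\pp F(b)$. If $\theta$ is not integral, the same argument for $x^nF(1/x)$ gives $\ord_\pp(b-\theta)=\ord_\pp\theta=-2\ord_\pp y_0$, independently of $b$. The claim follows from \eqref{eq:F}.

\smallskip
\emph{Step 4: case \textup{(A)}.} Put $N=\deg\Pi\le n-1$, and take
\[
F=(y_0^2x^{n-N}+h)\Pi+L,\qquad h\in\Z[x],\quad\deg h<n-N.
\]
Here $L\in\Z_\Sigma[x]$ is the polynomial of degree less than $N$ taking the values in \eqref{eq:F} at the $a_i$ and $z_j$. The scaling $(y,w,h)\mapsto(\lambda^2y,\lambda w,\lambda^4h)$ multiplies $F$ by $\lambda^4$. Each $f_v$ comes from parameters over $\Q_v$, and for finite $v$ we can scale them to be integral.

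We therefore obtain a congruence class, with modulus supported on $\Sigma$, and a compact real box on which $y_i>0$ and $w_j\ne0$, with the following property. Every integer point of the class in the box scaled by $\lambda$ gives an $F$ with $F/y_0^2$ close to all $f_v$. We also arrange that the class fixes $\ord_py_0$ for $p\in\Sigma$.

Let $\lambda\to\infty$ and $p\notin\Sigma$. The proportion of these points with $p\mid y_i$ is at most $1/p+O(\lambda^{-2})$. The proportion for which a given Gaussian prime above $p$ divides $w_j$ is at most $2/p+O(\lambda^{-2})$. Both proportions vanish unless $p\ll\lambda^2$.

Once the other parameters are fixed, a multiple root at the corresponding point confines one coefficient of $h$ to at most one class modulo $p$. For $\infty$ this is the coefficient of $x^{n-N-1}$. For a root $b$ of $\Pi$ it is the constant coefficient, because $\Pi'(b)$ is a unit. So the proportion of points that fail to be regular somewhere is at most
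\[
(m+1+4t)\sum_{4n<p\ll\lambda^2}\Bigl(\frac1p+O(\lambda^{-2})\Bigr)\Bigl(\frac1p+O(\lambda^{-4})\Bigr)\le\frac12+o(1).
\]
This proves existence.

For $t=0$ we have found $\gg\lambda^{2(m+1)+4(n-m)}$ polynomials $F$. No two are proportional: they are primitive outside $\Sigma$, and their leading coefficients are positive with fixed valuations in $\Sigma$. Their coefficients are $O(\lambda^4)$ with bounded denominators. Hence $|\disc K|\ll\lambda^{8n-8}$, and $\theta$ has multiplicative height $O(\lambda^4)$ relative to $K$. By Schmidt \cite{Sch}, a field of degree $n$ has $O_n(H^2)$ elements of relative height at most $H$. So we obtain $\gg\lambda^{4n-2m-6}$ different fields, as asserted.

\smallskip
\emph{Step 5: case \textup{(B)}.} On polynomials of degree at most $n$, let $\ell_i(F)=F(a_i)$ and $\ell_i'(F)=F'(a_i)$. Let $\ell_0,\ell_0'$ be the coefficients of $x^n,x^{n-1}$, and put $d_0=1$. Any $n+1$ of $\ell_0,\dots,\ell_m$ are coordinates over $\Z_\Sigma$, so the $\ell_i$ satisfy $R=m-n$ independent linear relations. Substituting $\ell_i=d_iy_i^2$ gives a system
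\[
\sum_{i=0}^mc_iy_i^2=0,\qquad c_i\in\Z^R,
\]
in which any $R$ of the $c_i$ are independent. Its nonzero solutions are nonsingular, and each integer solution determines $F\in\Z_\Sigma[x]$ as in \eqref{eq:F}.

As in Step 4, choose a congruence class and a compact box with $y_i>0$ around the solutions given by the $f_v$. At each $p\notin\Sigma$, Lemma \ref{lem:neutral} supplies a regular $\Z_p$-solution, and regularity depends only on $y$ modulo $p$. By Lemma \ref{lem:circle}(b), the box dilated by $Y$ contains $\asymp Y^{m+1-2R}$ solutions in the class. Those regular at all $p\le P$ outside $\Sigma$ have limiting proportion $\prod(1-\delta_p)$, where each $\delta_p<1$.

It remains to bound the effect of large primes. A $\Sigma$-unit multiple of $\ell_i'(F)$ is an integral diagonal quadratic form $Q_i(y)$. Failure of regularity at $p$ means that $p\mid y_i$ and $p\mid Q_i(y)$ for some $i$. In particular $p\ll Y$, and there are $O(Y^3/p^2)$ possible values of the pair $(y_i,Q_i(y))$.

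Fixing this pair leaves $R+1$ diagonal equations in $m\ge5(R+1)$ variables. Any $R+1$ of their coefficient columns are independent. Otherwise $\ell_i$, $\ell_i'$ and $n-1$ other forms $\ell_j$ would be dependent, contradicting Hermite interpolation. By Lemma \ref{lem:circle}(a), the number of solutions not regular at $p$ is therefore $O(Y^{m+1-2R}/p^2)$, uniformly in $p$.

Hence $\delta_p\ll p^{-2}$, so the infinite product $\prod(1-\delta_p)$ is positive. The primes beyond $P$ remove only a proportion $O(1/P)$. Taking $P$ and then $Y$ large gives a solution that is regular at every $p\notin\Sigma$.
\end{proof}

\begin{remark}
Making a polynomial take perfect power values at chosen points is a classical source of ideal classes; see Nakano \cite{Na}, and Ankeny, Brauer and Chowla \cite{ABC} for units. Step 2 combines prime values of linear forms with reciprocity in the manner of Harpaz, Skorobogatov and Wittenberg \cite{HSW}. Steps 4 and 5 are sieves in codimension two of the kind introduced by Ekedahl \cite{Ek}.
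\end{remark}

\section{The possible images of the 2-Selmer signature map}\label{sec:image}

From now on we abbreviate $r_1$ to $r$.

\begin{theorem}\label{thm:main}
In every signature, each of the classes listed in \textup{(I)}, \textup{(II)} and \textup{(III)} is realized by infinitely many $S_n$-fields. The number of these with $|\disc K|\le X$ is $\gg X^{(2n-r-2)/(4n-4)}$.
\end{theorem}

Together with \cite[Theorem 6.1]{DV}, this gives the first theorem of the Introduction.

We first fix notation that is also used in later sections. Let $\sigma_j$ be the vector whose first $j$ entries are $1$ and whose other entries are $0$. At $\infty$ we always take a polynomial with real roots $\frac12-h$ for $1\le h\le r$. If $a$ is near $-j$, with $0\le j\le r$, then $a-\theta$ has signature $\sigma_j$, and $f(a)$ has sign $(-1)^j$.

For $0\le l\le r/2$ put
\[
J_l=\{2,4,\dots,2l\}\cup\{j:2l<j<r\},\qquad U_l=\langle\sigma_2,\sigma_4,\dots,\sigma_{2l}\rangle.
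\]
Then $\#J_l\le r-1$, and $U_l^\perp$ is spanned by $\one$ and the $\sigma_j$ with $j\in J_l$.

The numbers $x_u=-16^{-u}$ imitate the real ordering inside $\Q_2$:
\begin{equation}\label{eq:order}
x_u-x_{u'}\in\operatorname{sign}(u'-u)\,\Q_2^{*2}\qquad(u\ne u').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply case (A) of Theorem \ref{thm:lg} with $t=0$. The points $a_j$ are indexed by a set $J_l$, and $a_j=-j$ at $\infty$. Since $m\le r-1$, the count will follow.

\smallskip
\emph{Type \textup{(I)}.} Take $l=k$, $d_j=(-1)^j$ and $\Sigma=\{\infty,2\}$. At $2$ take $a_j=x_{2j}$ and the roots
\begin{equation}\label{eq:roots}
\theta_h=x_{2h-1}\qquad(2k<h\le2k+n).
\end{equation}
By \eqref{eq:order}, $a_j-\theta_h$ is a square if $h>j$, and the negative of a square otherwise. So $f(a_j)\in d_j\Q_2^{*2}$. Also $\omega_2=\omega_\infty$, by \eqref{eq:order} and $(-1,-1)_2=-1$. Thus \eqref{eq:rec} holds.

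In the resulting fields every $a_j-\theta$ is singular, and for $j\le2k$ it is a square at all dyadic places. Together with the singular element $-1$, Lemma \ref{lem:U} gives $U(K)=U_k$. This space does not contain $\one$ when $2k<r$. For later use, note that the argument also gives $U(K)=U_k$ when $2k=r$.

\smallskip
\emph{Types \textup{(II)} and \textup{(III)}.} Take $l=k-1$ and $\Sigma=\{\infty,2,3\}$. Let $d_j=1$ for even $j$ and $d_j=-3$ for odd $j$.

At $3$, take $a_j\equiv1\pmod 3$ for even $j$, $a_j\equiv0\pmod3$ for odd $j$, and
\[
f=(x^2-3)\prod_{h=1}^{n/2-1}\bigl((x-2)^2-3^{2h+1}\bigr).
\]
Then $f(a_j)\in d_j\Q_3^{*2}$. All symbols $\omega_3$ vanish when an even index is placed before an odd one. Every factor of the algebra has ramification index $2$. The element $a_j-\theta$ is a unit for even $j$, and has valuations $(1,0,\dots,0)$ for odd $j$.

At $2$, define $a_j=-2^{-7(j+1)}$ for all integers $j$. For each of the $n/2$ odd integers $h$ with $2l<h<2l+n$, take a quadratic factor generated by $\theta_h=\xi_ha_h$, where $\xi_h=2\iota\in\Q_2(\iota)$. For type (II) make one exception: take $\xi_{r-1}=(4,16)\in\Q_2\times\Q_2$.

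Each $\xi_h$ is a square, and so is any element congruent to $1$ modulo $8$. Hence, modulo squares in the $h$-th factor,
\[
a_j-\theta_h\equiv
\begin{cases}1&j<h,\\ a_h(1-\xi_h)&j=h,\\ a_j&j>h.\end{cases}
\]
The norm of $1-\xi_h$ is $5$ or $45$, and both lie in $-3\Q_2^{*2}$. So $f(a_j)\in d_j\Q_2^{*2}$ for $j\in J_l$. All these classes have even valuation. Indeed, $\Q_2(\iota)$ is ramified over $\Q_2$, while in the exceptional factor $j\le h$ and $\ord_2a_h=-7r$ is even.

For $i$ even and $j$ odd we have $(-3,a_i-a_j)_2=(-1)^{\max(i,j)+1}$. This equals $-1$ exactly when $i>j$, and so does the real symbol. For indices of equal parity, $d_id_j$ is a square. Thus \eqref{eq:rec} holds.

In the resulting fields the following elements are singular: $-3$, the $a_j-\theta$ with $j$ even, and the products $(a_j-\theta)(a_{j'}-\theta)$ with $j,j'$ odd. Their signatures span the vectors of even weight in $U_l^\perp$, which form the orthogonal complement of $U_l+\langle\one\rangle$. Moreover $-3$ and the $a_j-\theta$ with $j\le2l$ are trivial in $V_2(K)$. By Lemma \ref{lem:U}, $U(K)=U_l+\langle\one\rangle$, of dimension $k$.

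For type (III), every dyadic completion contains $\iota$, so $V_2(K)$ is alternating. For type (II), one of them is $\Q_2$, so it is not.
\end{proof}

\section{Fields in which 2 splits completely}\label{sec:codes}

If $K\otimes\Q_2=\Q_2^n$, then $V_2(K)=\{\pm1\}^n$ is $\F_2^n$ with the dot product. We use enough elements $a_i-\theta$ to span all vectors of even weight, and then use auxiliary primes to select which products are singular.

\begin{theorem}\label{thm:codes}
Let $n\ge\max(3,4r-3)$ be odd, and let $S\subseteq\F_2^r\perp\F_2^n$ be maximal totally isotropic. Infinitely many $S_n$-fields with $r$ real places have $K\otimes\Q_2\simeq\Q_2^n$ and $\im\phi=S$, for a suitable numbering of the places.
\end{theorem}

\begin{proof}
Let $(g_i,h_i)$, for $1\le i\le m=n+r-2$, be the pairs with $g\equiv h\pmod2$ and
\[
g\in\{0,r\},\ \ 0<h<n\qquad\text{or}\qquad 0<g<r,\ \ h\in\{0,n\}.
\]
The vectors $v_i=(\sigma_{g_i},\sigma_{h_i})$ have even weight, and form a basis modulo $\langle(\one,0),(0,\one)\rangle$. Together with $(\one,\one)$ they therefore span all vectors of even weight, in particular those of $S$. Put
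\[
C=\Bigl\{c\in\F_2^m:\sum c_iv_i\in S\Bigr\}.
\]
Choose distinct primes $q_i\equiv1\pmod8$, each a square modulo the others. Let $d_i=(-1)^{g_i}q_i$ and $t=0$. We are in case (A) of Theorem \ref{thm:lg} if $r=1$, and in case (B) otherwise.

\smallskip
\emph{The places $\infty$ and $2$.} At $\infty$ take $a_i$ near $-g_i$. At $2$ take the roots $x_1,x_3,\dots,x_{2n-1}$, and $a_i$ near $x_{2h_i}$. These are configurations in which $a_i-\theta$ has even dyadic valuations and signature $v_i$. We claim that
\[
\omega_\infty(i,j)+\omega_2(i,j)=v_i\cdot v_j=\min(g_i,g_j)+\min(h_i,h_j)\quad\text{in }\F_2.
\]
If $g_i\equiv g_j\pmod2$, both sides vanish. Otherwise, by \eqref{eq:order}, each side is $1$ exactly when $g_i-g_j$ and $h_i-h_j$ have opposite signs.

\smallskip
\emph{The primes $q_j$.} Take $a_j=1/q_j$, the other $a_i\equiv1\pmod{q_j}$, and $n$ distinct roots in $q_j\Z_{q_j}$. Since $n$ is odd, this is a configuration. Its symbols vanish, because $-1$ and the $q_i$ with $i\ne j$ are squares in $\Q_{q_j}$. All the elements $\alpha_i=q_i(a_i-\theta)$ are units there.

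\smallskip
\emph{Correcting the symbols.} The alternating form on $\F_2^m$ with matrix $(v_i\cdot v_j)$ vanishes on $C\times C$. It is therefore a sum of forms
\begin{equation}\label{eq:wedge}
(c,c')\mapsto\lambda(c)c_j'+\lambda(c')c_j,
\end{equation}
where $1\le j\le m$ and $\lambda(c)=\sum\lambda_ic_i$, with $\lambda_i\in\{0,1\}$, is a linear form vanishing on $C$.

For each summand choose a new prime $p>5$ modulo which $d_j$ is a nonsquare and all other $d_i$ are squares. Let $\xi$ be a unit of nonsquare norm in the unramified quadratic extension of $\Q_p$, with conjugate $\xi'$. Take
\[
f=(x-p^{2+\lambda_j}\xi)(x-p^{2+\lambda_j}\xi')\,G(x),
\]
where $G$ is a monic separable lift of $(x+9/16)^{n-2}$. Thus $G(0)$ and $G(1)$ are squares of units. Put $a_j=0$. For $i\ne j$, take $a_i\equiv p\pmod{p^2}$ if $\lambda_i=1$, and $a_i\equiv1\pmod p$ if $\lambda_i=0$.

Then $f(a_j)\in\xi\xi'\Q_p^{*2}$ and the other $f(a_i)$ are squares, so this is a configuration. We have $\omega_p(i,j)=\lambda_i$, and the symbols not involving $j$ vanish. Hence $\omega_p$ is given by the form \eqref{eq:wedge}. For every $i$, the valuation of $\alpha_i$ is congruent to $\lambda_i$ modulo $2$ in the quadratic factor, and is zero in the other factors.

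Now \eqref{eq:rec} holds. In the fields given by Theorem \ref{thm:lg}, the product $\prod\alpha_i^{c_i}$ is singular for each $c\in C$, because every $\lambda$ vanishes on $c$. Its image under $\phi$ is $\sum c_iv_i$. Since $\phi(-1)=(\one,\one)\in S$, we get $S\subseteq\im\phi$. Equality follows from the maximality of $S$.
\end{proof}

\section{Signature ranks of units}\label{sec:units}

\subsection*{Totally positive fundamental units}

\begin{proposition}\label{prop:one}
Let $n\ge4r$ and $0\le k\le r/2$. There are infinitely many $S_n$-fields with $r$ real places and $\rho^+-\rho=k$ in which every vector of even weight is $\sgn_\infty(\alpha)$ for a test pair $(\alpha,\gamma)$. These fields have unit signature rank $1$.
\end{proposition}

\begin{proof}
Start from the type (I) data in the proof of Theorem \ref{thm:main}, allowing $2k=r$. Add $r$ further rational points $c_1,\dots,c_r$, where $c_j$ has the constant $d=(-1)^j$. Add also points $z_1,\dots,z_r$. Then $m+2t\le4r-1\le n-1$.

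At $\infty$, take $c_j$ near $-j$ and any $z_j$ with $f(z_j)\ne0$. At $2$, take $z_j=0$; by \eqref{eq:roots}, $z_j-\theta$ is a fourth power. Take $c_j$ near $0$ for even $j$, and near $x_{4k+2}$ for odd $j$. Then $c_j-\theta$ is a square for even $j$, and has square class $(-1,1,\dots,1)$ for odd $j$.

Condition \eqref{eq:rec} can fail only for a pair formed by some $c_j$ and another point $b$ with the opposite constant $d$. If there is such a pair, then $r\ge2$ and $n\ge8$. We correct each such pair at a new prime $p\equiv3\pmod4$. Choose a unit $\xi\in\Z_p[\iota]$ of nonsquare norm, so that $\xi-\bar\xi$ is a unit. Put
\begin{gather*}
b=0,\qquad c_j=p,\qquad z_j=p^2\xi+\frac{p^4}{\xi-\bar\xi},\\
f=(x-p^2\xi)(x-p^2\bar\xi)\bigl((x+p)^2-p^3\bigr)G(x).
\end{gather*}
Here $G\in\Z_p[x]$ is monic and separable of degree $n-4$, with
\[
G(0)\equiv(-1)^j,\qquad G(1)\equiv1,\qquad G(2)\equiv-1\pmod p.
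\]
Put the other $z_i$ at $1$. Take the other rational points congruent to $1$ or $2$ according as their constant is $1$ or $-1$.

Up to factors congruent to $1$ modulo $p$, we have
\[
f(b)=(-1)^jp^6\xi\bar\xi,\qquad f(c_j)=(-1)^j4p^4,\qquad f(z_j)=(-1)^jp^8.
\]
Since $-1$ is a fourth power in $\Q_p(\iota)$, this is a configuration. Its only nonzero symbol belongs to the pair $b,c_j$.

The valuations are as follows. In the unramified quadratic factor, $b-\theta$ has valuation $2$, $c_j-\theta$ has valuation $1$, and $(z_j-\theta)/(\bar z_j-\theta)$ has valuation $\pm2$. In the factor defined by $(x+p)^2-p^3$, these three valuations are $2$, $2$ and $0$. All remaining valuations are $0$.

Apply Theorem \ref{thm:lg}. The $a_j-\theta$ are still singular, so $U(K)=U_k$ as before. At every odd place, each $(c_j-\theta)^2(z_j-\theta)/(\bar z_j-\theta)$ has valuation divisible by $4$. For $I\subseteq\{1,\dots,r\}$ with $\sum_{j\in I}j$ even, put
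\[
\alpha=\prod_{j\in I}(c_j-\theta),\qquad\gamma=\prod_{j\in I}(z_j-\theta).
\]
At the dyadic places $\alpha$ is a square and $\gamma$ is a fourth power, so $(\alpha,\gamma)$ is a test pair. The signatures $\sum_{j\in I}\sigma_j$ run through all vectors of even weight. Lemma \ref{lem:test} gives $W(K)=\langle\one\rangle$.
\end{proof}

\subsection*{Deforming a product of fields}

\begin{proposition}\label{prop:deform}
Let $A$ be a product of number fields, each with a real place, of total degree $n_0$ and with $r$ real places in all. Suppose that $W(A)^\perp$ is spanned by the vectors $\sgn_\infty(\alpha)$ of test pairs. Let $n\equiv n_0\pmod2$ and $n\ge(8r-3)n_0+4$. Then infinitely many $S_n$-fields $K$ have exactly $r$ real places and satisfy $U(K)=U(A)$ and $W(K)=W(A)$, under a bijection of real places.
\end{proposition}

\begin{proof}
Let $k=\dim U(A)$ and $s=\dim W(A)$. Choose in $A$:
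\begin{itemize}
\item $k$ singular elements, trivial in $V_2$, whose signatures span $U(A)$;
\item $r-k$ singular elements whose signatures span $U(A)^\perp$;
\item $s$ units whose signatures span $W(A)$;
\item $r-s$ test pairs whose signatures span $W(A)^\perp$.
\end{itemize}
By Lemmas \ref{lem:U} and \ref{lem:test}, it suffices to reproduce these data in $K$.

Write $A=\Q[x]/(f_0)$, with $f_0\in\Z[x]$ monic and $f_0(0)\ne0$. Represent each chosen element by a polynomial $g$ of degree at most $n_0$ with $g(0)=1$. For the second member of a test pair, $g$ has coefficients in $\Q[\iota]$. Let $\Pi\in\Z[x]$ be a nonzero rational multiple of the product of all the $g$, with $g\bar g$ in place of $g$ for these second members. Then $\deg\Pi\le(4r-2s)n_0\le(4r-2)n_0$. Also $\Pi$ is prime to $f_1=x^{n-n_0}f_0$.

We take $K=\Q(\theta)=\Q[x]/(f)$, where
\[
f=f_1+\Pi^2\bigl(T(1+x^2)f_0+h\bigr),\qquad T\in\Z_{>0},\quad h\in\Z[x],\quad\deg h\le2.
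\]
The bound on $n$ makes $f$ monic of degree $n$.

\smallskip
\emph{Finite places.} Choose a finite set $\Sigma$ of primes, containing $2$, outside which the $g$ are integral and divide $\Pi$, and the resultant of $\Pi$ and $f_1$ is a unit. Since $f\equiv f_1\pmod\Pi$, all the $g(\theta)$ are units outside $\Sigma$.

Require $T$ and $h$ to be divisible by high powers of the primes $p\in\Sigma$. Then $n_0$ roots of $f$ are $p$-adically close to those of $f_0$, and the others are close to $0$. So $K\otimes\Q_p\simeq(A\otimes\Q_p)\times A'$ for some algebra $A'$. Up to the fourth power of a unit, $g(\theta)$ is the chosen element in the first factor and $1$ in the second. Hence units, singular elements, triviality in $V_2$, and test pairs are all preserved.

\smallskip
\emph{Real places.} Fix $h$ and let $T\to\infty$. The polynomial $P=x^{n-n_0}+T\Pi^2(1+x^2)$ is positive on $\R$, and
\[
|f/P-f_0|\le\frac{|h|}{T(1+x^2)}=O(1/T)
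\]
uniformly on $\R$. So every real root of $f$ is near a real root of $f_0$. Near each of the latter, $f/T$ tends to $\Pi^2(1+x^2)f_0$, which has a simple root there. Thus for large $T$ the polynomial $f$ has exactly $r$ real roots, and the signatures are preserved.

\smallskip
\emph{The Galois group.} We show that the family $f_1+\Pi^2h$, with $h\in\mathbb C[x]$ of degree at most $2$, has monodromy group $S_n$. The triples $(h,x_1,x_2)$, with $x_1\ne x_2$ roots, form an affine line bundle over an open subset of the plane. So the group is doubly transitive.

Choose $x_0$ with $\Pi(x_0)\ne0$, and a member $(x-x_0)^2f_2$ of the family. Since $f_2$ is prime to $\Pi$, the polynomial $f_2+c\Pi^2$ is separable and nonzero at $x_0$ for general $c$. As $\varepsilon$ circles $0$, the monodromy of $(x-x_0)^2(f_2+c\Pi^2)+\varepsilon\Pi^2$ is a transposition. So the group is $S_n$.

Suppose finitely many fields have already been constructed. By Hilbert's irreducibility theorem, there is $h_1\in\Z[x]$ of degree at most $2$ such that $f_1+\Pi^2h_1$ has group $S_n$ over the compositum of their Galois closures. Chebotarev's theorem gives three primes outside $\Sigma$, split completely in that compositum, modulo which this polynomial is separable of types $(n)$, $(n-1,1)$ and $(2,1,\dots,1)$. Impose also $h\equiv h_1$ and $T\equiv0$ modulo these primes. Then $K$ is an $S_n$-field different from the earlier ones.
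\end{proof}

\begin{theorem}\label{thm:units}
Let $n\ge32r^2$. Every pair $(k,s)$ satisfying \eqref{eq:range} occurs for infinitely many $S_n$-fields with $r$ real places, and no other pair occurs for any field with $r$ real places.
\end{theorem}

\begin{proof}
The necessity of \eqref{eq:range} was shown in Section \ref{sec:prelim}. Given $(k,s)$, put
\[
u=\min(k,s-1),\qquad r'=r-(s-1)-u,\qquad k'=k-u.
\]
If $u=k$, then $k'=0$ and $r'\ge1$. Otherwise $k'\ge1$ and $r'-2k'=r-2k\ge0$. So Proposition \ref{prop:one} gives a field $K'$ of degree $4r'$ or $4r'+1$, with $r'$ real places and $\dim U(K')=k'$. Let
\[
A=K'\times\Q(\sqrt3)^u\times\Q^{s-1-u}.
\]
The extension $\Q(\sqrt3,\iota)/\Q(\sqrt3)$ is unramified at all finite places. Hence $(-1,1)$ is a test pair in $\Q(\sqrt3)$, and $U=W=\langle\one\rangle$ for that field. For $\Q$ we have $U=W^\perp=0$.

Thus $A$ has $r$ real places, $\dim U(A)=k$ and $\dim W(A)=s$, and it satisfies the hypothesis on test pairs in Proposition \ref{prop:deform}. Its degree is at most $4r+1$. Since $(8r-3)(4r+1)+4\le32r^2$, that proposition applies.
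\end{proof}

\begin{remark}
The connection between small unit signature rank and narrow ideal classes of order $4$ is noted in \cite[Remark 6.5]{DV}. Test pairs exhibit the corresponding characters. The monodromy argument in Proposition \ref{prop:deform} is a standard one; compare \cite{BBR}.
\end{remark}

\appendix
\section{Systems of diagonal quadratic forms}\label{app}

The following lemma is a routine case of the circle method \cite{Va}. We include the argument because we need congruence conditions and a uniform upper bound.

\begin{lemma}\label{lem:circle}
Let $c_1,\dots,c_N\in\Z^R$ with $N\ge5R$, and suppose any $R$ of these vectors are linearly independent.
\begin{enumerate}
\item[(a)] The system $\sum c_iy_i^2=\nu$ has $O(Y^{N-2R})$ integer solutions with $|y_i|\le Y$, uniformly in $\nu\in\Z^R$.
\item[(b)] For $\nu=0$, the number of solutions in a fixed congruence class and in the dilate by $Y$ of a fixed box is $(\kappa+o(1))Y^{N-2R}$. Here $\kappa$ is the convergent product of the usual local densities. It is positive if there are nonsingular solutions in the interior of the box and, within the class, over every $\Z_p$.
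\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $R\ge1$. Write $e(x)=e^{2\pi\iota x}$. The number of solutions is
\[
\int_{(\R/\Z)^R}\prod_ig_i(c_i\cdot\alpha)\,e(-\nu\cdot\alpha)\,d\alpha,
\]
where $g_i(\beta)=\sum e(\beta y^2)$ is summed over the allowed values of $y_i$. Write $\beta=a/q+\eta$ with $\gcd(a,q)=1$, $q\le Y$ and $|\eta|\le1/(qY)$. The classical estimate for quadratic Weyl sums is
\[
g_i(\beta)\ll Yq^{-1/2}(1+Y^2|\eta|)^{-1/2}+Y^{1/2+\varepsilon}.
\]
It gives $\int_0^1|g_i|^5\ll Y^3$. For fixed $Q$, the part with $\max(q,Y^2|\eta|)>Q$ contributes $O(Y^3Q^{-1/2})+o(Y^3)$.

Split $5R$ of the $c_i$ into five bases of $\Q^R$, and bound the remaining sums trivially. For each basis, $\alpha\mapsto(c_i\cdot\alpha)_i$ preserves Haar measure on the torus. H\"older's inequality with five equal exponents therefore bounds the integral of the absolute value by $O(Y^{3R}Y^{N-5R})$. This proves (a).

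The same inequality allows us to discard the $\alpha$ for which some $c_i\cdot\alpha$ from the first basis has $\max(q,Y^2|\eta|)>Q$. The cost is $(O(Q^{-1/10})+o(1))Y^{N-2R}$. Every other $\alpha$ lies within $O(Q/Y^2)$ of a rational point of denominator $O(Q^R)$. On these neighborhoods, summation over residue classes gives $Y^{N-2R}$ times the truncated singular series and singular integral, with error $o(Y^{N-2R})$.

The series and the integral converge absolutely, by H\"older's inequality once more, since $\sum_qq\cdot q^{-5/2}$ and $\int_\R(1+|\eta|)^{-5/2}d\eta$ are finite. Letting $Y$ and then $Q$ tend to infinity gives the asymptotic formula. Nonsingular local solutions make every local density positive, by Hensel's lemma and the implicit function theorem.
\end{proof}

\end{document}
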